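\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

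\title[Finite length of $D$-modules]{Finite length of $D$-modules over arbitrary rings with finite F-representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi and Takahashi proved that if $R$ is a graded ring with finite graded F-representation type, then $1/x$ generates $R_x$ over the ring $D_R$ of differential operators.
We prove two finiteness properties for every F-finite ring $R$ whose completed local rings have finite F-representation type, assuming no grading, F-regularity or finite generation over a field.
The first is that $R_x=D_R\cdot 1/x$ for all $x\in R$.
The second is that $R_x$ and all iterated local cohomology modules of $R$ have finite length over $D_R$.
The proof also shows that test modules exist for all Cartier algebras over F-finite rings, as Blickle expected.
An appendix establishes the discreteness and rationality of F-thresholds of $R$ and, when $R$ is reduced, of F-jumping exponents.
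\end{abstract}

\maketitle

\section*{Introduction}

A ring $R$ of prime characteristic has finite F-representation type (FFRT) if its Frobenius pushforwards are built from finitely many modules.
The notion is due to Smith and Van den Bergh \cite{SV}, who used it to study the ring $D_R$ of differential operators of a singular ring.
Takagi and Takahashi \cite{TT} then began to carry finiteness theorems for $D_R$-modules from regular rings over to rings with FFRT.
Their theorem on generators, like later theorems on length, rests on degree estimates and therefore needs a grading.
The purpose of this paper is to do without degrees.
We work with F-finite rings whose completed local rings have FFRT; following Quinlan-Gallego \cite{QG}, we say that they have CL-FFRT.
This class contains all rings with FFRT and all F-finite regular rings.

Consider first the localization $R_x$.
\`Alvarez Montaner, Blickle and Lyubeznik \cite{ABL} discovered that $R_x=D_R\cdot 1/x$ for polynomial rings and for a large class of other regular rings.
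This was extended to graded rings with finite graded F-representation type in \cite[Corollary 2.10]{TT}, and to direct summands of regular rings by \`Alvarez Montaner, Huneke and N\'u\~nez-Betancourt \cite{AHN}.
For a general ring with FFRT, Takagi and Takahashi reduced the problem to the stabilization of certain descending chains, and asked whether these chains always stabilize \cite[Question 2.8]{TT}.
Our first result answers their question affirmatively (Theorem \ref{stabilize}) and shows that \emph{if $R$ has CL-FFRT, then $R_x=D_R\cdot 1/x$ for every $x\in R$} (Corollary \ref{generator}).
The point is that, on a suitable auxiliary module, the chains become instances of a stabilization theorem of Gabber \cite{Ga} and Blickle \cite{Bl}.

Consider next the local cohomology modules $H^n_I(R)$.
They have finitely many associated primes when $R$ is Gorenstein with FFRT \cite[Corollary 3.3]{TT}.
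Hochster and N\'u\~nez-Betancourt \cite{HN} and Dao and Quy \cite{DQ} removed the Gorenstein hypothesis, and Quinlan-Gallego \cite{QG} treated iterated local cohomology over rings with CL-FFRT.
Finite length over $D_R$ is a stronger property.
For regular rings it goes back to B\o gvad \cite{Bo} and Lyubeznik \cite{Ly}, and it passes to their direct summands \cite{AHN}.
The best result known to us under the FFRT hypothesis is that of \`Alvarez Montaner, Hern\'andez, Jeffries, N\'u\~nez-Betancourt, Teixeira and Witt \cite{A+}.
They obtain finite length, through a theory of holonomic modules, when $R$ is in addition a strongly F-regular finitely generated graded algebra over a perfect field.
Our second and main result removes all of these additional conditions: \emph{if $R$ has CL-FFRT, then $R_x$ and $H^{n_1}_{I_1}\circ\cdots\circ H^{n_s}_{I_s}(R)$ have finite length as $D_R$-modules, for all elements $x$, ideals $I_j$ and integers $n_j$} (Theorem \ref{main}).
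The ring need not even be reduced.

The replacement for degree estimates is a bound on chains of submodules in a module carrying an arbitrary family of $p^{-e}$-linear maps (Theorem \ref{chain}).
It has a consequence unrelated to FFRT.
Blickle \cite{Bl} constructed test modules in three cases: for submodules of the ring, for principally generated Cartier algebras (using his work with B\"ockle \cite{BB1}), and over algebras of finite type over an F-finite field; see also \cite{BS}.
He expected them to exist over every F-finite ring, and we confirm this (Corollary \ref{testmodule}).

The appendix concerns numerical invariants.
The discreteness of F-jumping exponents was proved in \cite[Theorem 4.8]{TT} for homogeneous ideals of strongly F-regular graded rings with FFRT.
Jeffries, N\'u\~nez-Betancourt and Quinlan-Gallego \cite{JNQ} showed that ideals of graded rings with FFRT are Bernstein--Sato admissible, and deduced discreteness and rationality statements.
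We prove admissibility, and the discreteness and rationality of F-thresholds, for all rings with CL-FFRT (Theorem \ref{admissible}).
When such a ring is reduced, its F-jumping exponents are discrete and rational as well (Theorem \ref{jumping}).

\section{Rings with complete local finite F-representation type}

Apart from rings of operators, every ring below is commutative and Noetherian of characteristic $p>0$.
For an $R$-module $W$, we write ${}^e\!W$ for its restriction of scalars along the $e$th iterate of Frobenius, and we call $R$ \emph{F-finite} if ${}^1\!R$ is finitely generated.
The class of direct summands of finite direct sums of copies of $W$ is denoted by $\add W$.
An unqualified ``submodule'' is an $R$-submodule.

An additive map $\phi:W\to W'$ has \emph{type $(a,b)$} if it is $R$-linear as a map ${}^a\!W\to{}^b\!W'$, that is, if $\phi(r^{p^a}w)=r^{p^b}\phi(w)$ for all $r$ and $w$.
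It then has type $(a+1,b+1)$ too.
Maps of type $(e,0)$ are called \emph{$p^{-e}$-linear}.
The maps $R\to R$ of type $(e,e)$ form a ring $D^{(e)}_R$, and we put $D_R=\bigcup_e D^{(e)}_R$.
When $R$ is F-finite, this is the ring $D_{R/k}$ of $k$-linear differential operators for any perfect subfield $k$ of $R$ \cite[1.4.9]{Ye}.

\begin{defn}[\cite{SV}, \cite{Yao}, \cite{QG}]
Let $R$ be an F-finite ring.
\begin{enumerate}
\item[(i)] $R$ has \emph{FFRT} if there is a finite set of finitely generated $R$-modules such that each ${}^e\!R$ is isomorphic to a finite direct sum of members of this set.
\item[(ii)] $R$ has \emph{CL-FFRT} if the completion of $R_\fm$ has FFRT for each maximal ideal $\fm$.
\end{enumerate}
\end{defn}

The local condition (ii) can be expressed by means of a single global module.
The argument is essentially that of Quinlan-Gallego.

\begin{prop}[cf.\ {\cite[Section 3]{QG}}]\label{global}
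The following conditions on an F-finite ring $R$ are equivalent.
\begin{enumerate}
\item $R$ has CL-FFRT.
\item There is a finitely generated module $G$ with ${}^e\!R\in\add G$ for all $e$.
\item There is a finitely generated module $M$ such that $R$ is a direct summand of $M$ and ${}^1\!M\in\add M$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (3) gives ${}^e\!M\in\add M$ for all $e$, and hence (2).
Since $R$ is F-finite, ${}^e(-)$ commutes with localization and completion of finitely generated modules.
Thus (2) implies (1), by the Krull--Schmidt theorem over complete local rings.

Assume (1).
Put $G_e=\bigoplus_{i=0}^e{}^i\!R$, and let $Z_e$ be the support of the cokernel of the composition map
\[
\Hom_R(G_e,{}^{e+1}\!R)\otimes_R\Hom_R({}^{e+1}\!R,G_e)\longrightarrow\End_R({}^{e+1}\!R).
\]
A prime $\fp$ lies outside the closed set $Z_e$ if and only if ${}^{e+1}\!R\in\add G_e$ holds after localization at $\fp$, or equivalently after completion at $\fp$.
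Applying ${}^1(-)$ to this relation shows that $Z_{e+1}\subseteq Z_e$.
By (1) and the Krull--Schmidt theorem, each maximal ideal lies outside some $Z_e$.
As the chain $\{Z_e\}$ stabilizes, some $Z_e$ is empty, and $M=G_e$ satisfies (3).
\end{proof}

\begin{eg}\label{examples}
The following rings have CL-FFRT.
\begin{enumerate}
\item[(i)] F-finite regular rings, and all rings with FFRT, graded or not.
Many are listed in \cite[Example 1.3]{TT}, among them the F-finite Cohen--Macaulay local rings of finite representation type.
\item[(ii)] One-dimensional complete local domains whose residue field is finite or algebraically closed \cite{Sh}.
\item[(iii)] (cf.\ \cite{Sh}) The hypersurface $R=S[z]/(z^p-f)$, where $S$ is F-finite and regular and $f\in S$ is arbitrary.
Indeed, the Frobenius map of $R$ factors through a finite map $R\to S$.
For $e\ge1$, its $e$th iterate is this map followed by the finite flat maps $F^{e-1}:S\to S$ and $S\hookrightarrow R$.
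Hence Proposition \ref{global} (2) holds with $G=R\oplus S$.
In general these rings are neither graded nor F-pure.
\end{enumerate}
\end{eg}

Whenever $R$ has CL-FFRT, we fix a module $M$ as in Proposition \ref{global} (3), regard $R$ as a submodule of $M$, and fix an $R$-linear retraction $\pi:M\to R$.
We denote by $\cE$ the set of all $p^{-1}$-linear maps $M\to M$.
The advantage of $M$ over $R$ is that $\cE$ generates the $p^{-e}$-linear maps for every $e\ge1$.
Similar Morita-theoretic arguments appear in \cite{SV} and \cite{QG}.

\begin{lem}\label{factor}
Let $R$ have CL-FFRT, and let $e\ge1$.
\begin{enumerate}
\item There are finitely many maps $\phi_j:M\to M$ of type $(e,0)$ and $\iota_j:M\to M$ of type $(0,e)$ with $\sum_j\iota_j\phi_j=\mathrm{id}_M$.
\item Every $p^{-e}$-linear map $M\to M$ is a finite sum of composites of $e$ members of $\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
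Assertion (1) restates ${}^e\!M\in\add M$.
If $\psi$ has type $(e+1,0)$, then $\psi=\sum_j(\psi\iota_j)\phi_j$ and $\psi\iota_j\in\cE$.
This gives (2) by induction on $e$.
\end{proof}

\section{Generation of $R_x$ by $1/x$}

We first set up notation for modules with several $p^{-e}$-linear maps.
It is a minor variant of the language of Cartier algebras in \cite{Bl}.

\begin{defn}
A \emph{Cartier family} is a set $\cC$ in which each element $\phi$ is assigned an integer $e(\phi)\ge1$, its degree.
A \emph{$\cC$-module} is an $R$-module $N$ on which each $\phi\in\cC$ acts by a $p^{-e(\phi)}$-linear map.
It is \emph{coherent} if it is finitely generated over $R$.
For a submodule $L\subseteq N$, we define submodules
\[
\cC L=\sum_{\phi\in\cC}\phi(L),\qquad \cC^0L=L,\qquad \cC^{e+1}L=\cC(\cC^eL).
\]
We call $L$ \emph{stable} if $\cC L\subseteq L$.
\end{defn}

A $p^{-e}$-linear map extends to any localization by $\phi(u/s)=\phi(s^{p^e-1}u)/s$.
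The operation $L\mapsto\cC L$ preserves inclusions and sums, commutes with localization, and satisfies
\begin{equation}\label{pull}
x\,\cC L\subseteq\cC(x^pL)\qquad(x\in R).
\end{equation}
If all members of $\cC$ have degree one, as is the case for $\cE$, then for every ideal $\fa$ we have
\begin{equation}\label{pull1}
\fa\,\cC^eL=\cC^e(\fa^{[p^e]}L),
\end{equation}
where $\fa^{[p^e]}$ is generated by the $p^e$th powers of the elements of $\fa$.
We recall the theorem of Gabber and Blickle together with their proof.

\begin{lem}[{\cite[Lemma 13.1]{Ga}, \cite[Proposition 2.13]{Bl}}]\label{gabber}
For a coherent $\cC$-module $N$, the chain $N\supseteq\cC N\supseteq\cC^2N\supseteq\cdots$ stabilizes.
\end{lem}

\begin{proof}
The supports of the modules $\cC^eN/\cC^{e+1}N$ form a descending chain of closed sets.
After replacing $N$ by some $\cC^eN$, they all equal one set $Z$.
If $Z$ is nonempty, localize at a minimal element of $Z$, so that $(R,\fm)$ is local and $Z=\{\fm\}$.
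Then $N/\cC N$ is killed by an $\fm$-primary ideal $(x_1,\dots,x_s)$, and \eqref{pull} gives
$x_i^2N\subseteq x_i\cC N\subseteq\cC(x_i^2N)$.
So every $\cC^eN$ contains $(x_1^2,\dots,x_s^2)N$, which has finite colength in $N$.
The chain therefore stabilizes, contrary to $Z\ne\emptyset$.
\end{proof}

By a \emph{local cohomology functor} we shall mean a composite $H$ of finitely many functors of the forms $(-)_x$ and $H^n_I(-)$; the identity is allowed.
A map $\phi:W\to W'$ of type $(a,b)$ extends uniquely to a map $W_x\to W'_x$ of the same type, namely
\[
w/x^{np^a}\longmapsto\phi(w)/x^{np^b}.
\]
By uniqueness, the extension is unchanged if $\phi$ is regarded as having type $(a+1,b+1)$, it respects sums and composites, and it commutes with \v Cech differentials.
Hence $\phi$ induces a map $H(W)\to H(W')$ of type $(a,b)$, again compatibly with sums and composites.
This defines the usual $D_R$-module structure on $H(R)$.
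When $R$ has CL-FFRT, it also makes $H(M)$ an $\cE$-module containing $H(R)$ as an $R$-module direct summand.

By Lemma \ref{factor} (2), for $e\ge1$ and $L\subseteq H(M)$, the module $\cE^eL$ is the sum of the $\phi(L)$ over all $p^{-e}$-linear maps $\phi:M\to M$.
Every element of $M$ is the image of $1\in R$ under an $R$-linear endomorphism of $M$, so for each ideal $\fb$ we get
\begin{equation}\label{RvsM}
\cE^e\fb=\cE^e(\fb M)\qquad(e\ge1).
\end{equation}
The next lemma converts information about $\cE$ into differential operators.

\begin{lem}[cf.\ {\cite[Proposition 2.7]{TT}}]\label{transfer}
Let $R$ have CL-FFRT, let $H$ be a local cohomology functor, and let $L,L'$ be submodules of $H(R)$.
If $\cE^eL'\subseteq\cE^eL$ in $H(M)$, then $L'\subseteq D^{(e)}_R\cdot L$.
\end{lem}

\begin{proof}
We may assume $e\ge1$.
Let $u\in L'$, and take $\phi_j,\iota_j$ as in Lemma \ref{factor} (1).
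By hypothesis, $\phi_j(u)=\sum_k\psi_{jk}(v_{jk})$ for some $v_{jk}\in L$ and some $p^{-e}$-linear maps $\psi_{jk}:M\to M$.
Then
\[
u=\pi(u)=\sum_{j,k}(\pi\iota_j\psi_{jk})(v_{jk}),
\]
and the restriction of $\pi\iota_j\psi_{jk}$ to $R$ belongs to $D^{(e)}_R$.
\end{proof}

As in \cite{TT}, for an ideal $\fb$ and a module $W$, let $I_e(\fb,W)$ be the sum of the $\psi(\fb)$ over all $p^{-e}$-linear maps $\psi:R\to W$.
Question 2.8 of \cite{TT} asks whether the chain $\{I_e(x^{p^e-1}R,W)\}_e$ stabilizes when $W$ is one of the modules by which $R$ has FFRT.
In fact it stabilizes for all $W$ at once.

\begin{thm}\label{stabilize}
Let $R$ have CL-FFRT, and let $x\in R$.
There is an integer $h\ge1$ with the following properties.
\begin{enumerate}
\item $I_e(x^{p^e-1}R,W)=I_h(x^{p^h-1}R,W)$ for all $e\ge h$ and all $R$-modules $W$.
\item $1/x^{p^j}\in D_R^{(h+j)}\cdot1/x$ for all $j\ge0$.
\end{enumerate}
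\end{thm}

\begin{proof}
Let $\cC$ consist of the maps $u\mapsto\phi(x^{p-1}u)$ on $M$, with $\phi\in\cE$.
By \eqref{pull1}, induction on $e$, and \eqref{RvsM}, we have
\[
J_e:=\cC^eM=\cE^e(x^{p^e-1}M)=\cE^e(x^{p^e-1}R)\qquad(e\ge1).
\]
Lemma \ref{gabber} provides $h\ge1$ such that $J_e=J_h$ for all $e\ge h$.

(1) If $\psi:R\to W$ is $p^{-e}$-linear, then in the notation of Lemma \ref{factor} (1) we have $\psi\pi=\sum_j(\psi\pi\iota_j)\phi_j$, and each $\psi\pi\iota_j$ is $R$-linear.
It follows that $I_e(x^{p^e-1}R,W)$ is the sum of the $g(J_e)$ over $g\in\Hom_R(M,W)$.

(2) Put $q=p^{h+j}$.
Using \eqref{pull1} again, we find
\[
\cE^{h+j}(x^{q-p^j}R)=\cE^h(x^{p^h-1}\cE^jR)\subseteq J_h=J_{h+j}=\cE^{h+j}(x^{q-1}R).
\]
By Lemma \ref{transfer}, some $\delta\in D^{(h+j)}_R$ sends $x^{q-1}$ to $x^{q-p^j}$.
Then $\delta(1/x)=\delta(x^{q-1})/x^q=1/x^{p^j}$.
\end{proof}

Since the elements $1/x^{p^j}$ generate $R_x$ over $R$, we obtain our first result.

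\begin{cor}\label{generator}
If $R$ has CL-FFRT, then $R_x=D_R\cdot1/x$ for every $x\in R$.
\end{cor}

\section{Chains of submodules in Cartier modules}

In this section $R$ is any F-finite ring and $\cC$ is any Cartier family.
We begin with the key lemma.
It says that once $e$ exceeds the rank, a $p^{-e}$-linear map cannot detect any nonzero prime in a suitable dense open set.

\begin{lem}\label{generic}
Let $R$ be an F-finite domain, $N$ a finitely generated $R$-module of rank $n$, and $\psi:N\to N$ a $p^{-e}$-linear map with $e>n$.
Then there is a nonzero $c\in R$ such that
\[
\psi(\fq N)_\fq=\psi(N)_\fq
\]
for every nonzero prime ideal $\fq$ not containing $c$.
\end{lem}

\begin{proof}
We are free to invert finitely many nonzero elements of $R$.
Let $K$ be the fraction field, and choose a nonzero $p^{-1}$-linear map $\kappa:K\to K$.
It is surjective, so $\kappa^i\ne0$ for all $i$.
Since $\Hom_K({}^i\!K,K)$ is one-dimensional over the field ${}^i\!K$, every $p^{-i}$-linear map $K\to K$ has the form $r\mapsto\kappa^i(ar)$ with $a\in K$.
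In particular, if $b_1,\dots,b_s$ is a basis of $K$ over $K^p$, there are $b'_1,\dots,b'_s\in K$ such that
\begin{equation}\label{dual}
r=\sum_ib_i\,\kappa(b_i'r)^p\qquad(r\in K).
\end{equation}
Likewise, after identifying $N\otimes_RK$ with $K^n$ and letting $\kappa$ act coordinatewise, we have $\psi(v)=\kappa^e(Av)$ for an $n\times n$ matrix $A$ over $K$.
By inverting an element, we may assume that $N=R^n$, that $\kappa(R)\subseteq R$, and that $R$ contains the $b_i$, the $b_i'$ and the entries of $A$.

For a vector $v$, let $v^{[p]}$ be the vector of $p$th powers of its coordinates.
For a submodule $L\subseteq R^n$, let $L^{[p]}$ be generated by the $v^{[p]}$ with $v\in L$.
Taking minors shows that $\rank L^{[p]}=\rank L$.
From \eqref{dual} and the identity $\kappa(bv^{[p]})=\kappa(b)v$ we get
\begin{equation}\label{root}
L\subseteq\kappa(L)^{[p]}\qquad\text{and}\qquad\kappa(\fb L^{[p]})=\kappa(\fb)L
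\end{equation}
for every ideal $\fb$.

Now put $L_j=\kappa^j(AR^n)$ for $0\le j\le e$.
Then $L_j\subseteq L_{j+1}^{[p]}$, and so
\[
0\le\rank L_0\le\rank L_1\le\cdots\le\rank L_e\le n.
\]
As $e>n$, there is $j<e$ with $\rank L_j=\rank L_{j+1}$.
After inverting one more element, we have $L_j=L_{j+1}^{[p]}$.

We show that the assertion now holds for every nonzero prime $\fq$.
Localize at $\fq$.
If $\kappa(\fq)\subseteq\fq$, then \eqref{dual} gives $\fq\subseteq\fq^{[p]}$, which contradicts Nakayama's lemma.
Hence $\kappa(\fq)=R$.
Since $\kappa^j(\fq L_0)\supseteq\kappa^j(\fq^{[p^j]}L_0)=\fq L_j$, it follows from \eqref{root} that
\[
\kappa^{j+1}(\fq L_0)\supseteq\kappa(\fq L_{j+1}^{[p]})=\kappa(\fq)L_{j+1}=L_{j+1}.
\]
Applying $\kappa^{e-j-1}$, we conclude that $\psi(\fq N)=\kappa^e(\fq L_0)\supseteq L_e=\psi(N)$.
\end{proof}

Let $N$ be a coherent $\cC$-module with $\cC N=N$, and let $a\in R$.
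By \eqref{pull}, we have $aN\subseteq\cC(aN)$, so the submodules $\cC^e(aN)$ ascend with $e$.
We denote their eventual value by $N\langle a\rangle$.
It is the smallest stable submodule containing $aN$.
The lemma above yields test elements in the following sense.

\begin{prop}\label{testelement}
Let $R$ be an F-finite domain and $N$ a coherent $\cC$-module with $\cC N=N$.
Then there is a nonzero $c\in R$ such that $N\langle c\rangle\subseteq N\langle a\rangle$ for all nonzero $a\in R$.
\end{prop}

\begin{proof}
Let $n=\rank N$.
Since $N=\cC^{n+1}N$ is finitely generated, we can write $N=\sum_{i=1}^s\psi_i(N)$, where each $\psi_i$ is a composite of $n+1$ members of $\cC$.
Lemma \ref{generic} applies to each $\psi_i$; let $c$ be the product of the resulting elements.

Fix $a\ne0$ and put $\fb=\Ann_R(N/N\langle a\rangle)$.
We have to show that $c\in\fb$.
If $x^p\in\fb$, then $xN=x\,\cC N\subseteq\cC(x^pN)\subseteq N\langle a\rangle$, so $\fb$ is a radical ideal.
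Therefore, if $c\notin\fb$, some minimal prime $\fq$ of $\fb$ does not contain $c$.
This prime is nonzero because $a\in\fb$, and $\fb R_\fq=\fq R_\fq$.
Thus
\[
N_\fq=\sum_i\psi_i(N)_\fq=\sum_i\psi_i(\fq N)_\fq=\sum_i\psi_i(\fb N)_\fq\subseteq N\langle a\rangle_\fq,
\]
which is impossible since $\fb\subseteq\fq$.
\end{proof}

For the application to $D_R$-modules, it is not enough to control stable submodules.
We therefore introduce a length that takes all submodules into account.

\begin{defn}
Let $N$ be a $\cC$-module.
An inclusion $L\subseteq L'$ of submodules of $N$ is \emph{persistent} if $\cC^eL\ne\cC^eL'$ for all $e\ge0$.
A chain $L_0\subseteq\cdots\subseteq L_m$ is persistent if each of its $m$ steps is.
We denote by $\ell(N)$ the supremum of the lengths $m$ of persistent chains in $N$.
\end{defn}

Applying $\cC$ to a persistent chain gives a persistent chain.
Moreover, an arbitrary chain in $N$ has at most $\ell(N)$ persistent steps, because its first term and the upper ends of those steps form a persistent chain.

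\begin{lem}\label{additive}
If $N'$ is a stable submodule of $N$, then $\ell(N)\le\ell(N')+\ell(N/N')$.
\end{lem}

\begin{proof}
Let $L_0\subseteq\cdots\subseteq L_m$ be a persistent chain in $N$.
After applying a high power of $\cC$, we may assume that each step of its image in $N/N'$ is either persistent or an equality.
At most $\ell(N/N')$ steps are of the first kind.
For a step of the second kind, $L_i=L_{i-1}+(L_i\cap N')$.
Then $L_{i-1}\cap N'\subseteq L_i\cap N'$ is persistent, since otherwise $\cC^eL_i=\cC^eL_{i-1}$ for some $e$.
So at most $\ell(N')$ steps are of the second kind.
\end{proof}

The next lemma is modelled on Lyubeznik's proof that simple F-finite $F$-modules are semisimple as $D$-modules \cite[Section 5]{Ly}.

\begin{lem}\label{complement}
Let $V\ne0$ be a finite-dimensional $\cC$-module over a field.
Suppose that $\cC V=V$ and that $0$ and $V$ are the only stable subspaces.
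Then for every subspace $A$, there is a subspace $B$ such that $V=\cC^eA\oplus\cC^eB$ for all large $e$.
\end{lem}

\begin{proof}
A subspace killed by $\cC$ is stable and different from $V$, hence zero.
So $0\subseteq U'$ is persistent for every nonzero subspace $U'$, and $m=\ell(V)$ lies between $1$ and $\dim V$.
Choose a persistent chain $0=U_0\subseteq U_1\subseteq\cdots\subseteq U_m$ and put $U=U_1$.

\begin{cl}
If $0\ne U'\subseteq\cC^eU$, then $\cC^jU'=\cC^{e+j}U$ for all large $j$.
\end{cl}

\begin{proof}[Proof of Claim]
Otherwise $0\subseteq U'\subseteq\cC^eU_1\subseteq\cdots\subseteq\cC^eU_m$ would be a persistent chain of length $m+1$.
\end{proof}

Among the subspaces $B$ with $\cC^eA\cap\cC^eB=0$ for all $e\ge0$, choose one of the largest dimension.
Fix $i\ge0$.
If $\cC^{e+i}U\cap\cC^e(A+B)$ were zero for every $e\ge0$, then $B+\cC^iU$ would be a strictly larger subspace with the same property.
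Hence this intersection is nonzero for some $e$, and the claim gives
\[
\cC^{e+i}U\subseteq\cC^e(A+B)\qquad\text{for all large }e.
\]
The subspace $\sum_{i\ge0}\cC^iU$ is nonzero and stable, so $V=\sum_{i=0}^s\cC^iU$ for some $s$.
Summing over $i\le s$, we obtain $V=\cC^eV\subseteq\cC^eA+\cC^eB$ for all large $e$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{chain}
Let $R$ be an F-finite ring and $\cC$ a Cartier family.
Then $\ell(N)<\infty$ for every coherent $\cC$-module $N$.
\end{thm}

\begin{proof}
It suffices to show that every nonzero coherent $\cC$-module has a nonzero stable submodule $P$ with $\ell(P)<\infty$.
Indeed, let $N'\subseteq N$ be maximal among the stable submodules with $\ell(N')<\infty$.
This statement for $N/N'$, together with Lemma \ref{additive}, then forces $N'=N$.

So let $N\ne0$.
We may replace $N$ by any nonzero stable submodule.
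For a maximal element $\fp$ of $\Ass_RN$, the submodule $(0:_N\fp)$ is nonzero, torsion-free over $R/\fp$, and stable by \eqref{pull}.
Thus we may assume that $R$ is a domain with fraction field $K$ and that $N$ is torsion-free.
Passing to a nonzero stable submodule of least rank, we may also assume that all nonzero stable submodules have the same rank $n$.
If $\cC^eN=0$ for some $e$, then $\ell(N)=0$ and we are done.
Otherwise Lemma \ref{gabber} lets us assume that $\cC N=N$.
Now $V=N\otimes_RK$ satisfies the hypotheses of Lemma \ref{complement}.

Take $c$ as in Proposition \ref{testelement} and put $P=N\langle c\rangle\ne0$.
A submodule $L\subseteq P$ of rank $n$ contains $aN$ for some $a\ne0$.
For large $e$ we then have $\cC^eL\supseteq N\langle a\rangle\supseteq P$.
In other words,
\begin{equation}\label{full}
L\subseteq P,\ \rank L=n\quad\Longrightarrow\quad\cC^eL=P\ \text{ for all large }e.
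\end{equation}

Let $L\subseteq L'$ be submodules of $P$ of equal rank, and put $A=KL=KL'\subseteq V$.
Choose $B$ as in Lemma \ref{complement}, and set $Q=B\cap P$, so that $KQ=B$.
For large $e$, the module $\cC^e(L+Q)$ has rank $n$, and $\cC^eL'\cap\cC^eQ=0$.
By \eqref{full}, after increasing $e$ we have $P=\cC^eL+\cC^eQ$.
The modular law gives
\[
\cC^eL'=\cC^eL+(\cC^eL'\cap\cC^eQ)=\cC^eL.
\]
Thus every persistent inclusion in $P$ raises the rank, and $\ell(P)\le n$.
\end{proof}

Let $\mathcal A=\bigoplus_{e\ge0}\mathcal A_e$ be an $R$-Cartier algebra in the sense of \cite{Bl}, and let $N$ be an $\mathcal A$-module that is finitely generated over $R$.
An $\mathcal A$-submodule $L$ is called \emph{F-pure} if $\mathcal A_+L=L$.
Write $\underline N$ for the eventual value of $(\mathcal A_+)^eN$.
The \emph{test module} $\tau(N,\mathcal A)$ is, if it exists, the smallest $\mathcal A$-submodule of $N$ that agrees with $\underline N$ at the generic points of the support of $\underline N$ \cite[Definition 3.1]{Bl}.
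Blickle showed that its existence is tied to the finiteness of chains of F-pure submodules.
Both properties always hold.

\begin{cor}\label{testmodule}
Let $R$ be an F-finite ring, and let $\mathcal A$ and $N$ be as above.
Then the chains of F-pure submodules of $N$ have bounded length, and $\tau(N,\mathcal A)$ exists.
\end{cor}

\begin{proof}
Let $\cC$ be the family of homogeneous elements of $\mathcal A_+$.
A strict inclusion of F-pure submodules is persistent, so the first assertion follows from Theorem \ref{chain}.
The set of stable submodules that agree with $\underline N$ at the generic points of its support is closed under finite intersections and under $L\mapsto\cC L$.
Let $\tau$ be minimal among its F-pure members.
For any member $L$ and large $e$, the module $\cC^e(L\cap\tau)$ is an F-pure member by Lemma \ref{gabber}.
It is contained in $\tau$, hence equals $\tau$, and so $\tau\subseteq L$.
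\end{proof}

\section{Length of local cohomology modules}

We return to rings with CL-FFRT.
The $\cE$-module $H(M)$ is rarely coherent, but the following lemma is an adequate substitute.
It is a form of the coherence up to nilpotence studied by Blickle and B\"ockle \cite{BB2} for a single operator.

\begin{lem}\label{absorb}
Let $R$ have CL-FFRT, and let $H$ be a local cohomology functor.
Then $H(M)$ has a coherent stable submodule $N$ such that, for every finitely generated submodule $L\subseteq H(M)$, one has $\cE^eL\subseteq N$ for all large $e$.
\end{lem}

\begin{proof}
Call such a submodule of an $\cE$-module $X$ a core of $X$.
The module $M$ is its own core.
The existence of a core passes to finite direct sums, to stable submodules (by intersection), and to quotients by stable submodules (by taking the image).
In view of the \v Cech complex, it remains to pass from $X$ to $X_x$.

Let $N$ be a core of $X$.
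The submodule $x^{-1}N\subseteq X_x$ is coherent, and it is stable because $\phi(u/x)=\phi(x^{p-1}u)/x$ for $\phi\in\cE$.
Any finitely generated submodule of $X_x$ lies in $x^{-p^j}L$ for some $j$ and some finitely generated $L\subseteq X$.
For large $e$,
\[
\cE^e(x^{-p^j}L)\subseteq\cE^e(x^{-p^e}L)=x^{-1}\cE^eL\subseteq x^{-1}N.
\]
So $x^{-1}N$ is a core of $X_x$.
\end{proof}

\begin{thm}\label{main}
Let $R$ have CL-FFRT.
Then $H(R)$ has finite length as a $D_R$-module for every local cohomology functor $H$.
In particular, the $D_R$-modules
\[
R,\qquad R_x,\qquad H^{n_1}_{I_1}\circ\cdots\circ H^{n_s}_{I_s}(R)
\]
have finite length for all $x\in R$, all ideals $I_1,\dots,I_s$ and all integers $n_1,\dots,n_s$.
\end{thm}

\begin{proof}
Take $N\subseteq H(M)$ as in Lemma \ref{absorb}.
Let $Y_0\subsetneq\cdots\subsetneq Y_m$ be $D_R$-submodules of $H(R)$.
Choose $u_i\in Y_i\setminus Y_{i-1}$, and put $L_0=0$ and $L_i=Ru_1+\cdots+Ru_i\subseteq Y_i$.
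If $\cE^eL_i=\cE^eL_{i-1}$ for some $i$ and $e$, then Lemma \ref{transfer} gives $u_i\in D_R\cdot L_{i-1}\subseteq Y_{i-1}$, a contradiction.
Hence $L_0\subseteq\cdots\subseteq L_m$ is a persistent chain in $H(M)$.
For large $e$, the persistent chain $\cE^eL_0\subseteq\cdots\subseteq\cE^eL_m$ lies in $N$.
Therefore $m\le\ell(N)$, which is finite by Theorem \ref{chain}.
\end{proof}

Two descent arguments, taken from \cite{AHN} and from \cite{ABL,TT} respectively, widen the scope of our results.
Case (2) below contains \cite[Corollary 2.10]{TT}, where the base field need not be F-finite.

\begin{cor}\label{descent}
Suppose that one of the following holds.
\begin{enumerate}
\item $R$ is an F-finite subring of a ring $S$ with CL-FFRT, the inclusion splits as a map of $R$-modules, and $D=D_R$.
\item $R$ is a finitely generated algebra over a field $k$, the ring $S=R\otimes_kK$ has CL-FFRT for some perfect extension field $K$ of $k$, and $D=D_{R/k}$.
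\end{enumerate}
Then $R_x=D\cdot1/x$ for every $x\in R$, and $H(R)$ has finite length over $D$ for every local cohomology functor $H$.
\end{cor}

\begin{proof}
In both cases $H(S)$ is the value at $S$ of a local cohomology functor over $S$, obtained by extending the ideals.
So Corollary \ref{generator} and Theorem \ref{main} apply to $S_x$ and $H(S)$.

(1) Let $\rho:S\to R$ be an $R$-linear retraction.
For $\delta\in D_S$, we have $\rho\delta|_R\in D_R$.
If $\delta(1/x)=1/x^n$, then the same is true of $\rho\delta|_R$.
Also, $\rho(D_S\cdot Y)=Y$ for every $D_R$-submodule $Y$ of $H(R)$, so $Y\mapsto D_S\cdot Y$ preserves strict inclusions.

(2) We have $D_S=D_{S/K}=D\otimes_kK$ by \cite[\S16.8]{EGA}, and $H(S)=H(R)\otimes_kK$ compatibly with the actions.
Thus $(D\cdot1/x)\otimes_kK=R_x\otimes_kK$, and a $D$-submodule $Y$ of $H(R)$ gives a $D_S$-submodule $Y\otimes_kK$ of $H(S)$.
Both assertions follow by faithful flatness.
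\end{proof}

\begin{rem}
(1) A simple $D_R$-module $Y$ has exactly one associated prime.
Indeed, for $\fp\in\Ass_RY$, the $\fp$-power torsion is a nonzero $D_R$-submodule, hence all of $Y$.
So Theorem \ref{main} recovers the finiteness of $\Ass_RH(R)$ proved for these rings in \cite{TT,HN,DQ,QG}.

(2) In Theorem \ref{main}, CL-FFRT cannot be replaced by strong F-regularity.
Singh and Swanson \cite{SS} found a strongly F-regular hypersurface for which some $H^n_I(R)$ has infinitely many associated primes, and by (1) this module has infinite length.
\end{rem}

\section{Appendix: Discreteness and rationality of F-jumping exponents}

The module $M$ also lets us remove the grading from the results of \cite[Section 4]{TT} and \cite{JNQ}.
Fix an ideal $\fa\subseteq R$ generated by $r\ge1$ elements, with the convention $\fa^0=R$.
For every power $q$ of $p$, the pigeonhole principle gives
\begin{equation}\label{pigeon}
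\fa^{m+q}=\fa^{[q]}\fa^m\qquad\text{if }m\ge(r-1)(q-1).
\end{equation}

Let $\cC$ be a Cartier family whose members have degree one, and let $N$ be a coherent $\cC$-module with $\cC N=N$.
For $t\ge0$, the submodules $\cC^e(\fa^{\lceil tp^e\rceil}N)$ ascend with $e$, because $\fa^nN=\cC((\fa^n)^{[p]}N)\subseteq\cC(\fa^{pn}N)$.
Let $T(t)$ be their eventual value, and put $T(t)=N$ for $t<0$.
Then $T(t)$ decreases as $t$ grows.
From the definition, \eqref{pull1} and \eqref{pigeon}, we get
\begin{equation}\label{skoda}
T(t)=\cC\,T(pt)\quad(t\ge0),\qquad T(t+1)=\fa\,T(t)\quad(t\ge r-1).
\end{equation}
Let $\Sigma(N)\subseteq\R_{\ge0}$ be the closed set of points near which $T$ is not constant.
The following proof adapts the strategy used for principal ideals of regular rings in \cite{KLZ} and \cite{BMS}.

\begin{prop}\label{sigma}
The set $\Sigma(N)$ consists of rational numbers and has no accumulation point in $\R$.
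\end{prop}

\begin{proof}
Write $\Sigma=\Sigma(N)$, and let $\Sigma'\subseteq\Sigma$ be the closed set of its accumulation points.
Since $N$ is Noetherian, for each $t$ there is $\epsilon>0$ such that $T$ is constant on $(t,t+\epsilon)$.
This interval misses $\Sigma$.
Hence $\Sigma$ is countable, it can accumulate only from the left, and $0\notin\Sigma'$.
By \eqref{skoda}, both $\Sigma$ and $\Sigma'$ are stable under $t\mapsto pt$, and under $t\mapsto t-1$ for $t>r$.

\begin{cl}
$\Sigma'$ contains no rational number.
\end{cl}

\begin{proof}[Proof of Claim]
Suppose that $t\in\Sigma'$ is rational.
After multiplying by a power of $p$, we may assume that $t\ge r$ and that $b=(p^h-1)t$ is an integer for some $h\ge1$.
Put $s_0=r-1$ and $s_{i+1}=(s_i+b)/p^h$, so that $s_i$ increases strictly to $t$.
By \eqref{skoda},
\[
T(s_{i+1})=\cC^h(\fa^bT(s_i))=\cC'\,T(s_i),
\]
where $\cC'$ consists of the maps $u\mapsto\phi_1\cdots\phi_h(au)$ with $\phi_j\in\cC$ and $a\in\fa^b$.
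As $T(s_1)\subseteq T(s_0)$, the module $T(s_0)$ is a coherent $\cC'$-module.
By Lemma \ref{gabber}, the sequence $T(s_i)$ stabilizes.
So $T$ is constant on $[s_i,t)$ for some $i$, a contradiction.
\end{proof}

Suppose that $\Sigma'\ne\emptyset$.
Then the image of $\Sigma'\cap[r-1,r]$ in $\R/\Z$ is nonempty, compact, countable, and stable under multiplication by $p$.
By compactness and Zorn's lemma, it has a minimal nonempty closed subset $B$ with $pB\subseteq B$.
By the Baire category theorem, $B$ has an isolated point $\beta$.
Minimality shows that $\{p^e\beta\mid e\ge1\}$ is dense in $B$, so $p^e\beta=\beta$ for some $e\ge1$.
Thus $\beta\in\Q/\Z$, contrary to the claim.

Therefore $\Sigma\cap[r-1,r]$ is finite.
For a positive $t\in\Sigma$ and all large $e$, the number $p^et$ is congruent modulo $\Z$ to an element of this finite set.
Two of these numbers differ by an integer, and so $t$ is rational.
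\end{proof}

Following \cite{JNQ}, call an integer $n\ge0$ a \emph{differential jump of level $e$} of $\fa$ if $D^{(e)}_R\cdot\fa^n\ne D_R^{(e)}\cdot\fa^{n+1}$.
The ideal $\fa$ is \emph{Bernstein--Sato admissible} if the number of such jumps in $[0,rp^e)$ is bounded independently of $e$.
For a proper ideal $\fb$ with $\fa\subseteq\sqrt{\fb}$, the \emph{F-threshold} $c^\fb(\fa)$ is the limit of $\nu_e/p^e$, where $\nu_e=\max\{n\mid\fa^n\not\subseteq\fb^{[p^e]}\}$.
This limit exists by \cite{DNP}.

\begin{thm}\label{admissible}
If $R$ has CL-FFRT, then every ideal $\fa$ is Bernstein--Sato admissible.
Moreover, as $\fb$ varies, the F-thresholds $c^\fb(\fa)$ form a set of rational numbers without accumulation points.
\end{thm}

\begin{proof}
By Lemma \ref{gabber}, there is $h\ge1$ such that $N=\cE^hM$ satisfies $\cE N=N$.
Define $T$ using $N$ and $\cE$.

\begin{cl}
For $e\ge h$ and $n\ge0$, one has
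\[
T\Bigl(\frac{n+r-1}{p^e}\Bigr)\subseteq\cE^e(\fa^nM)\subseteq T\Bigl(\frac{n-rp^h}{p^e}\Bigr).
\]
\end{cl}

\begin{proof}[Proof of Claim]
By \eqref{skoda}, the left side equals $\cE^e(\fa^nT(r-1))$, which gives the first inclusion.
Put $m=\max\{0,\lfloor n/p^h\rfloor-r+1\}$.
Repeated use of \eqref{pigeon} shows that $\fa^n\subseteq(\fa^m)^{[p^h]}$.
Hence
$\cE^e(\fa^nM)\subseteq\cE^{e-h}(\fa^mN)\subseteq T(m/p^{e-h})$.
Since $mp^h\ge n-rp^h$, the second inclusion follows.
\end{proof}

Let $e\ge h$.
If the interval $[(n-rp^h)/p^e,(n+r)/p^e]$ misses $\Sigma(N)$, then $T$ is constant on it.
The claim then gives $\cE^e(\fa^nM)\subseteq\cE^e(\fa^{n+1}M)$, so $\fa^n\subseteq D^{(e)}_R\cdot\fa^{n+1}$ by \eqref{RvsM} and Lemma \ref{transfer}.
Consequently every differential jump $n$ of level $e\ge h$ satisfies
\begin{equation}\label{near}
|n-p^e\lambda|\le rp^h\qquad\text{for some }\lambda\in\Sigma(N).
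\end{equation}
If $n<rp^e$, then $\lambda$ belongs to $\Sigma(N)\cap[0,2r]$, which is finite by Proposition \ref{sigma}.
This proves admissibility.

The ideal $\fb^{[p^e]}$ is stable under $D^{(e)}_R$, so $\nu_e$ is a differential jump of level $e$.
Since $\Sigma(N)$ is closed, \eqref{near} implies that $c^\fb(\fa)\in\Sigma(N)$.
Proposition \ref{sigma} completes the proof.
\end{proof}

Finally, let $R$ be F-finite and reduced, and let $R^\circ$ be the complement of the union of its minimal primes.
Suppose that $\fa\cap R^\circ\ne\emptyset$, and let $\widetilde\tau(\fa^t)$ be the big test ideal \cite[Definition 4.2]{TT}.
We need only its standard description by test elements (\cite[Lemma 2.1]{HT}; see also \cite{HY} and \cite[Section 3]{BSTZ}): there is $c\in R^\circ$ such that
\begin{equation}\label{tau}
\widetilde\tau(\fa^t)=\sum_{e\ge0}I_e(d\,\fa^{\lceil tp^e\rceil},R)\qquad\text{for all }t>0\text{ and }d\in cR\cap R^\circ.
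\end{equation}
A number $t>0$ is an \emph{F-jumping exponent} of $\fa$ if $\widetilde\tau(\fa^s)\ne\widetilde\tau(\fa^t)$ whenever $0<s<t$.
In the graded setting of \cite[Theorem 4.8]{TT}, this agrees with the definition used there, by \cite[Proposition 4.3]{TT}.

\begin{thm}\label{jumping}
Let $R$ be a reduced ring with CL-FFRT, and let $\fa$ be an ideal with $\fa\cap R^\circ\ne\emptyset$.
Then the F-jumping exponents of $\fa$ are rational and have no accumulation point.
\end{thm}

\begin{proof}
The ideal $I_1(R,R)$ meets $R^\circ$, because the localization of $R$ at each minimal prime is a field.
Replacing $c$ by a multiple, we may therefore assume that $c\in I_1(R,R)\subseteq\cE R$.
Put $d=c^2$.
Then $dR\subseteq c\,\cE R\subseteq\cE(dR)$, so the submodules $\cE^j(dR)$ of $M$ ascend.
Let $N=\cE^h(dR)$ be their eventual value.
It contains $d$ and satisfies $\cE N=N$.
Define $T$ using this $N$.
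By \eqref{pull1},
\[
\cE^e(d\,\fa^{\lceil tp^e\rceil})\subseteq\cE^e(\fa^{\lceil tp^e\rceil}N)
=\cE^{e+h}\bigl(d\,(\fa^{\lceil tp^e\rceil})^{[p^h]}\bigr)
\subseteq\cE^{e+h}(d\,\fa^{\lceil tp^{e+h}\rceil}).
\]
Thus $T(t)=\sum_e\cE^e(d\,\fa^{\lceil tp^e\rceil})$.
By Lemma \ref{factor} (2), $\pi(\cE^e\fb)=I_e(\fb,R)$ for every ideal $\fb$, and so \eqref{tau} gives $\widetilde\tau(\fa^t)=\pi(T(t))$.
Every F-jumping exponent therefore lies in $\Sigma(N)$, and Proposition \ref{sigma} applies.
\end{proof}

\begin{rem}
Discreteness and rationality are known for normal $\Q$-Gorenstein F-finite rings \cite{BSTZ,ST}.
Theorem \ref{jumping} needs neither normality nor a condition on the canonical class.
For F-finite domains in general, the recent preprint \cite{Aj} gives examples with irrational F-jumping exponents.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Aj} R. Ajit, \emph{F-jumping numbers can be irrational}, arXiv:2605.26354.

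\bibitem{ABL} J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. 12 (2005).

\bibitem{A+} J. \`Alvarez Montaner, D. J. Hern\'andez, J. Jeffries, L. N\'u\~nez-Betancourt, P. Teixeira and E. E. Witt, \emph{Bernstein's inequality and holonomicity for certain singular rings}, arXiv:2103.02986.

\bibitem{AHN} J. \`Alvarez Montaner, C. Huneke and L. N\'u\~nez-Betancourt, \emph{$D$-modules, Bernstein--Sato polynomials and $F$-invariants of direct summands}, Adv. Math. 321 (2017).

\bibitem{Bl} M. Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. 22 (2013).

\bibitem{BB1} M. Blickle and G. B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. 661 (2011).

\bibitem{BB2} M. Blickle and G. B\"ockle, \emph{Cartier crystals}, arXiv:1309.1035.

\bibitem{BMS} M. Blickle, M. Musta\c t\u a and K. E. Smith, \emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. 361 (2009).

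\bibitem{BSTZ} M. Blickle, K. Schwede, S. Takagi and W. Zhang, \emph{Discreteness and rationality of $F$-jumping numbers on singular varieties}, Math. Ann. 347 (2010).

\bibitem{BS} M. Blickle and A. St\"abler, \emph{Functorial test modules}, J. Pure Appl. Algebra 223 (2019).

\bibitem{Bo} R. B\o gvad, \emph{Some results on $D$-modules on Borel varieties in characteristic $p>0$}, J. Algebra 173 (1995).

\bibitem{DQ} H. Dao and P. H. Quy, \emph{On the associated primes of local cohomology}, Nagoya Math. J. 237 (2020).

\bibitem{DNP} A. De Stefani, L. N\'u\~nez-Betancourt and F. P\'erez, \emph{On the existence of $F$-thresholds and related limits}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{Ga} O. Gabber, \emph{Notes on some $t$-structures}, in: Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

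\bibitem{HT} N. Hara and S. Takagi, \emph{On a generalization of test ideals}, Nagoya Math. J. 175 (2004).

\bibitem{HY} N. Hara and K. Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{HN} M. Hochster and L. N\'u\~nez-Betancourt, \emph{Support of local cohomology modules over hypersurfaces and rings with FFRT}, Math. Res. Lett. 24 (2017).

\bibitem{JNQ} J. Jeffries, L. N\'u\~nez-Betancourt and E. Quinlan-Gallego, \emph{Bernstein--Sato theory for singular rings in positive characteristic}, arXiv:2110.00129.

\bibitem{KLZ} M. Katzman, G. Lyubeznik and W. Zhang, \emph{On the discreteness and rationality of $F$-jumping coefficients}, J. Algebra 322 (2009).

\bibitem{Ly} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997).

\bibitem{QG} E. Quinlan-Gallego, \emph{A formalism of $F$-modules for rings with complete local finite $F$-representation type}, arXiv:2303.02705.

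\bibitem{ST} K. Schwede and K. Tucker, \emph{Test ideals of non-principal ideals: computations, jumping numbers, alterations and division theorems}, J. Math. Pures Appl. 102 (2014).

\bibitem{Sh} T. Shibuta, \emph{One-dimensional rings of finite F-representation type}, J. Algebra 332 (2011).

\bibitem{SS} A. K. Singh and I. Swanson, \emph{Associated primes of local cohomology modules and of Frobenius powers}, Int. Math. Res. Not. (2004).

\bibitem{SV} K. E. Smith and M. Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. 75 (1997).

\bibitem{TT} S. Takagi and R. Takahashi, \emph{$D$-modules over rings with finite F-representation type}, Math. Res. Lett. 15 (2008), arXiv:0706.3842.

\bibitem{Yao} Y. Yao, \emph{Modules with finite $F$-representation type}, J. London Math. Soc. 72 (2005).

\bibitem{Ye} A. Yekutieli, \emph{An explicit construction of the Grothendieck residue complex}, Ast\'erisque 208 (1992).

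\end{thebibliography}

\end{document}
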